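\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Gradient asymptotics for perfect conductors]{A short proof of the gradient asymptotics in the perfect conductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Between two perfect conductors at a small distance $\eps$, the electric field is an explicit singular term plus a bounded remainder. We give a short, self-contained proof of H.G. Li's formulas for this term, for strictly convex and for $m$-convex inclusions. One explicit barrier controls the gradient in the narrow region, and one application of Green's reciprocity gives the potential difference up to an error $O(\eps)$. The proof uses no energy iteration, no exponential decay estimate and no convergence argument.
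\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
When two highly conducting fibers of a composite almost touch, the thin layer of matrix between them can carry a very strong electric field. Let $D\subset\mathbb{R}^n$, $n\ge2$, contain two inclusions $D_1,D_2$ at distance $\eps$, and put $\Omega=D\setminus\overline{D_1\cup D_2}$. If the inclusions have infinite conductivity, the potential solves the \emph{perfect conductivity problem}
\begin{equation}\label{equ}
\begin{cases}
\Delta u=0&\mbox{in }\Omega,\\
u=C_i&\mbox{on }\overline{D}_i,\ i=1,2,\\
\int_{\partial D_i}\partial_\nu u=0&i=1,2,\\
u=\varphi&\mbox{on }\partial D.
\end{cases}
\end{equation}
The constants $C_1,C_2$ are among the unknowns. The unit normal $\nu$ always points out of the matrix, hence into the inclusions.

The analysis of such narrow regions goes back to Keller \cite{keller}. For strictly convex inclusions, $|\nabla u|$ is generically of order $\eps^{-1/2}$ if $n=2$ and $(\eps|\log\eps|)^{-1}$ if $n=3$; see Ammari, Kang and Lim \cite{akl}, Yun \cite{y}, and Bao, Li and Yin \cite{bly}. The singular term was identified for disks and balls by Kang, Lim and Yun \cite{kly,kly2}, and for strictly convex planar inclusions in \cite{ackly}. Gorb and Novikov \cite{gn} and Kang, Lee and Yun \cite{kleey} related its size to a flux of the solution for touching inclusions.

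For general strictly convex inclusions in dimensions two and three, Li, Li and Yang \cite{lly} obtained expansions with a bounded remainder. H.G. Li \cite{li} proved the expansions considered here, in which the coefficient is the flux just mentioned and contact of order $m$ is allowed. His proof has four parts: an iteration of Caccioppoli inequalities as in \cite{bll}, followed by rescaled $W^{2,p}$ estimates; exponential decay in the narrow region; an energy expansion, taken from \cite{lly} in the strictly convex case; and convergence rates for the constants $C_i$ and for several fluxes. Later, Dong, Yang and Zhu \cite{dyz} and Dong and Xu \cite{dx} found the leading term for the $p$-Laplacian. They also use exponential decay, together with H\"older estimates for the gradient, and their statements do not give a bounded remainder. See \cite{dy} for a recent survey.

In this paper we prove both main theorems of \cite{li} from two observations. First, the Laplacian of Keller's auxiliary function is dominated by that of a barrier which is quadratic across the gap and vanishes on both conductors. This replaces the iteration and the decay estimate. Second, an error $O(\eps)$ in $C_1-C_2$ is harmless, and this accuracy follows at once from Green's formula, applied to a dipole potential and to the difference between $u$ and the touching solution. This replaces the convergence rates. The energy is then needed only up to a bounded term.

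Both tools have predecessors. Barriers made from fundamental solutions were used for perfect conductors in \cite{gn,cs}, and maximum principle proofs for insulators are given in \cite{w,ma}. The idea of computing $C_1-C_2$ by pairing with a dipole potential is due to Yun \cite{y}; see also Lim and Yun \cite[Lemma 3.1]{ly}. We have not found the barrier \eqref{psi} or the identity \eqref{identity} in earlier work on this problem.

\subsection{Notations and Main Results}
Write $x=(x',x_n)$, and let $B'_r$ be the ball $\{|x'|<r\}$ in $\mathbb{R}^{n-1}$. Let $D$ be a bounded open set, and let $D_1^0,D_2^0\Subset D$ be convex domains, all three with $C^{2,\alpha}$ boundary, such that
$$D_1^0\subset\{x_n>0\},\qquad D_2^0\subset\{x_n<0\},\qquad \partial D_1^0\cap\partial D_2^0=\{0\}.$$
The inclusions are $D_1=D_1^0+\eps e_n$ and $D_2=D_2^0$. Fix $R_0>0$ so small that, over $B'_{2R_0}$, the lower part of $\partial D_1^0$ and the upper part of $\partial D_2^0$ are graphs of functions $h_1$ and $h_2$ with bounded $C^2$ norms, and the region between them is compactly contained in $D$. Then
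$$h_1\ge0\ge h_2,\qquad h_i(0')=0,\qquad\nabla h_i(0')=0,\qquad h_1>h_2\ \mbox{ for }x'\ne0'.$$
The width of the gap, the narrow region and the auxiliary function are
\begin{gather*}
\delta(x')=\eps+h_1(x')-h_2(x'),\qquad
\Omega_r=\{x:\ |x'|<r,\ h_2(x')<x_n<\eps+h_1(x')\},\\
\bar v(x)=\frac{x_n-h_2(x')}{\delta(x')}.
\end{gather*}
Throughout, $\eps\le\eps_0$ with $\eps_0$ small. The number $\eps_0$, the constants $C$ and the constants implied by $O(\cdot)$ depend only on $D,D_1^0,D_2^0$ and $R_0$, and never on $\eps$ or $\varphi$.

Let $\varphi\in C^2(\partial D)$ and $\Omega^0=D\setminus\overline{D_1^0\cup D_2^0}$. The touching problem is
\begin{equation}\label{equ0}
\begin{cases}
\Delta u_0=0&\mbox{in }\Omega^0,\\
u_0=C_0&\mbox{on }\overline{D_1^0\cup D_2^0},\\
\int_{\partial D_1^0}\partial_\nu u_0+\int_{\partial D_2^0}\partial_\nu u_0=0,\\
u_0=\varphi&\mbox{on }\partial D,
\end{cases}
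\end{equation}
and the blow-up factor is
\begin{equation}\label{B0}
\cB_0[\varphi]=-\int_{\partial D_1^0}\partial_\nu u_0=\int_{\partial D_2^0}\partial_\nu u_0 .
\end{equation}

As usual, $u$ and $u_0$ are the minimizers of $\int_D|\nabla f|^2$ among $H^1$ functions with trace $\varphi$ that are constant on each $D_i$, respectively equal to one constant on $D_1^0\cup D_2^0$ (see the appendix of \cite{bly}). Truncation does not increase the energy, so $|u|,|u_0|\le\max|\varphi|$. Every boundary point of $\Omega$ and of $\Omega^0$, including the origin, has an exterior ball. Hence $u$ and $u_0$ are continuous on $\overline D$. They are $C^1$ up to the boundary of the matrix, except possibly $u_0$ at the origin \cite[Chapter 8]{gt}. Proposition \ref{prop_grad} below shows that $\nabla u_0$ is bounded, so the fluxes in \eqref{B0} are well defined.

\begin{theorem}\label{thm1}
Let $n=2,3$. Assume that $h_1,h_2\in C^{3,1}(B'_{2R_0})$ and that $\nabla^2(h_1-h_2)(0')=\operatorname{diag}(\lambda_1,\dots,\lambda_{n-1})$ with all $\lambda_j>0$. Put
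$$\kappa_2=\frac{\sqrt2\,\pi}{\sqrt{\lambda_1}},\qquad \kappa_3=\frac{2\pi}{\sqrt{\lambda_1\lambda_2}}.$$
Then the solution of \eqref{equ} satisfies, in $\Omega_{R_0}$,

(i) for $n=2$,
$$\nabla u=\frac{\cB_0[\varphi]\sqrt\eps}{\kappa_2}\,\nabla\bar v+O(1)\|\varphi\|_{C^2(\partial D)};$$

(ii) for $n=3$,
$$\nabla u=\frac{\cB_0[\varphi]}{\kappa_3|\log\eps|}\Big(1+O\big(|\log\eps|^{-1}\big)\Big)\nabla\bar v+O(1)\|\varphi\|_{C^2(\partial D)}.$$
\end{theorem}

For contact of order $m\ge\max\{2,n-1\}$, define
$$\rho_{n,m}(\eps)=\begin{cases}\eps^{1-\frac{n-1}{m}},&m>n-1,\\ |\log\eps|^{-1},&m=n-1,\end{cases}
\qquad
\cL=|\mathbb{S}^{n-2}|\cdot\begin{cases}\int_0^\infty\frac{t^{n-2}}{1+t^m}\,dt,&m>n-1,\\ 1/m,&m=n-1,\end{cases}$$
where $|\mathbb{S}^0|=2$.

\begin{theorem}\label{thm2}
Let $n\ge2$, $m\ge\max\{2,n-1\}$ and $\lambda>0$. Assume that $(h_1-h_2)(x')=\lambda|x'|^m$ in $B'_{R_0}$, and put $\kappa=\cL\lambda^{-\frac{n-1}{m}}$. Then the solution of \eqref{equ} satisfies, in $\Omega_{R_0}$,

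(i) for $m\ge2(n-1)$,
$$\nabla u=\frac{\cB_0[\varphi]\rho_{n,m}(\eps)}{\kappa}\,\nabla\bar v+O(1)\|\varphi\|_{C^2(\partial D)};$$

(ii) for $m<2(n-1)$,
$$\nabla u=\frac{\cB_0[\varphi]\rho_{n,m}(\eps)}{\kappa}\Big(1+O\big(\rho_{n,m}(\eps)\big)\Big)\nabla\bar v+O(1)\|\varphi\|_{C^2(\partial D)}.$$
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.5 of \cite{li}, with two misprints of the arXiv version corrected. There $\kappa_3$ is printed as $\pi/\sqrt{\lambda_1\lambda_2}$, and $\kappa$ as $\cL\lambda^{(n-1)/m}$. The values above are computed in Section \ref{sec_energy}. Our $\kappa_3$ agrees with \cite[Theorem 1.1]{lly}, and our power of $\lambda$ agrees with the calculation in \cite[Section 3]{li}. The hypotheses $\cB_0[\varphi]\neq0$ and $|\nabla h_i|\le C|x'|^{m-1}$ of \cite{li} are not needed.
\end{remark}

\subsection{The outline of the proof of Theorems \ref{thm1} and \ref{thm2}}
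By linearity we assume from now on that $\|\varphi\|_{C^2(\partial D)}\le1$. The first ingredient is a gradient estimate which includes the touching case.

\begin{prop}\label{prop_grad}
Let $0\le\eps\le\eps_0$. Let $f\in C(\overline\Omega)$ be harmonic in $\Omega$, with $|f|\le1$, $\|f\|_{C^2(\partial D)}\le1$, and $f$ equal to a constant $c_i$ on $\partial D_i$ (so that $c_1=c_2$ if $\eps=0$). Then
$$|\nabla f-(c_1-c_2)\nabla\bar v|\le C\quad\mbox{in }\Omega_{R_0},\qquad |\nabla f|\le C\quad\mbox{in }\Omega\setminus\Omega_{R_0}.$$
\end{prop}

Taking $f=u$, and then $\eps=0$ and $f=u_0$, we get
\begin{equation}\label{uu0}
\nabla u=(C_1-C_2)\nabla\bar v+O(1)\quad\mbox{in }\Omega_{R_0},\qquad |\nabla u_0|\le C\quad\mbox{in }\Omega^0.
\end{equation}
In particular $|\cB_0[\varphi]|\le C$. It remains to find $C_1-C_2$.

For $\eps>0$, let $X$ be the space of functions in $H_0^1(D)$ that are constant on each $D_i$, and write $[g]=g|_{D_1}-g|_{D_2}$ for $g\in X$. Define
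$$\cE=\min\Big\{\int_D|\nabla g|^2:\ g\in X,\ [g]=1\Big\},\qquad I=\int_{B'_{R_0}}\frac{dx'}{\delta(x')}.$$
The unique minimizer $w$ is the \emph{dipole potential}. In the setting of Theorem \ref{thm1} we put $m=2$ and $\kappa=\kappa_n$, so that the two theorems can be treated together.

\begin{prop}\label{prop_energy}
We have $1/C\le I\le\cE\le I+C$. Under the assumptions of either theorem,
$$\cE=\frac{\kappa}{\rho_{n,m}(\eps)}+O(1).$$
\end{prop}

\begin{prop}\label{prop_jump}
The constants in \eqref{equ} satisfy
$$C_1-C_2=\frac{\cB_0[\varphi]}{\cE}+O(\eps).$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Since $|\nabla\bar v|\le C/\delta\le C/\eps$, Proposition \ref{prop_jump} and \eqref{uu0} give
\begin{equation}\label{general}
\nabla u=\frac{\cB_0[\varphi]}{\cE}\,\nabla\bar v+O(1)\quad\mbox{in }\Omega_{R_0}.
\end{equation}
Write $\rho=\rho_{n,m}(\eps)$. By Proposition \ref{prop_energy}, $1/\cE=\kappa^{-1}\rho\,(1+O(\rho))$. This proves part (ii) of both theorems. If $m\ge2(n-1)$, which includes the case $n=m=2$, then $\rho^2\le\eps$. Hence $\rho^2|\cB_0[\varphi]||\nabla\bar v|\le C$, and part (i) follows.
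\end{proof}

\begin{remark}
Formula \eqref{general} and the bounds $I\le\cE\le I+C$ hold in every dimension, with no assumption on the order of contact. That order is used only to evaluate the integral $I$.
\end{remark}

The three propositions are proved, in this order, in Sections \ref{sec_grad}, \ref{sec_energy} and \ref{sec_jump}.

\section{The gradient estimates in the narrow region}\label{sec_grad}

We use the classical interior and boundary gradient estimates for harmonic functions in a fixed smooth geometry. We also use the interior estimate \cite[Section 3.4]{gt}
\begin{equation}\label{interior}
|\nabla z(x)|\le C_n\Big(t^{-1}\sup_{B_t(x)}|z|+t\sup_{B_t(x)}|\Delta z|\Big),\qquad z\in C^2(B_t(x)).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_grad}]
\textbf{STEP 1.} The barrier.

We first recall Glaeser's inequality. Let $K>0$ bound the Hessian of $h_1$. For $x'\in B'_{R_0}$, the point $y'=x'-\nabla h_1(x')/K$ lies in $B'_{2R_0}$, and Taylor's formula gives
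$$0\le h_1(y')\le h_1(x')-\frac{|\nabla h_1(x')|^2}{2K}.$$
The same applies to $-h_2$. Therefore $|\nabla h_i|^2\le C\delta$ in $B'_{R_0}$.

Put $s=x_n-h_2(x')$. Differentiating $\delta\bar v=s$ gives
$$\delta\nabla_{x'}\bar v=-\nabla h_2-\bar v\nabla\delta,\qquad
\delta\Delta\bar v=-\Delta h_2-\bar v\Delta\delta-2\nabla\delta\cdot\nabla_{x'}\bar v .$$
Since $0<\bar v<1$ in $\Omega_{R_0}$, it follows that
\begin{equation}\label{vbar}
\partial_n\bar v=\frac1\delta,\qquad|\nabla_{x'}\bar v|\le\frac{C}{\sqrt\delta},\qquad|\Delta\bar v|\le\frac C\delta\qquad\mbox{in }\Omega_{R_0}.
\end{equation}
Define
\begin{equation}\label{psi}
\psi=s(1-\bar v)=\frac{s(\delta-s)}{\delta},\qquad d=\min\{s,\delta-s\}.
\end{equation}
Thus $d$ is the vertical distance to the nearer conductor, and $d/2\le\psi\le d\le\delta$ in $\Omega_{R_0}$. By \eqref{vbar},
$$\Delta\psi=-\frac2\delta+2\nabla h_2\cdot\nabla_{x'}\bar v-(1-\bar v)\Delta h_2-s\Delta\bar v=-\frac2\delta+O(1).$$
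As $\delta\le\eps+C|x'|^2$, we can fix $r<R_0$ and then $\eps_0$ so small that
\begin{equation}\label{choice}
\Delta\psi\le-\frac1\delta\quad\mbox{in }\Omega_r,\qquad |\nabla h_i|\le1\ \mbox{ and }\ \delta\le r\quad\mbox{in }B'_r .
\end{equation}

\medskip
\noindent\textbf{STEP 2.} Comparison.

Away from the origin, the boundary components of $\Omega$ are smooth and separated, uniformly in $\eps$. So the classical estimates give $|\nabla f|\le C$ in $\Omega\setminus\Omega_{r/2}$. Set
$$z=f-c_2-(c_1-c_2)\bar v.$$
In $\Omega_{R_0}\setminus\Omega_{r/2}$ we have $\delta\ge1/C$, hence $|\nabla z|\le C$. It remains to bound $\nabla z$ in $\Omega_{r/2}$.

The function $z$ vanishes on the top and bottom of $\Omega_r$. On the side $|x'|=r$, integration in $x_n$ gives $|z|\le Cd\le2C\psi$. Inside, $|\Delta z|\le C/\delta$ by \eqref{vbar}. So for a large constant $A$, the functions $A\psi\pm z$ are superharmonic in $\Omega_r$ and nonnegative on its boundary. The maximum principle yields
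\begin{equation}\label{zbound}
|z|\le A\psi\le Ad\quad\mbox{in }\Omega_r .
\end{equation}
This also holds for $\eps=0$, because then $z=f-c_2$ and $\psi$ both tend to $0$ at the origin.

\medskip
\noindent\textbf{STEP 3.} The gradient.

Let $x\in\Omega_{r/2}$ and $t=d(x)/4$. By \eqref{choice}, the ball $B_t(x)$ lies in the cylinder $B'_r\times\mathbb{R}$, where $d$ is $2$-Lipschitz. Thus $2t\le d\le6t$ on this ball, and in particular $B_t(x)\subset\Omega_r$. On the ball, $|z|\le Ct$ by \eqref{zbound}, and $|\Delta z|\le C/\delta\le C/d\le C/t$. Now \eqref{interior} gives $|\nabla z(x)|\le C$.
\end{proof}

\section{Proof of Proposition \ref{prop_energy}}\label{sec_energy}

\noindent\textbf{STEP 1.} The energy of $w$.

For $g\in X$, the function $g-[g]w$ is an admissible variation of $w$, so $\int_D\nabla w\cdot\nabla g=\cE[g]$. Hence $w$ is harmonic in $\Omega$, and
\begin{equation}\label{fluxw}
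\int_{\partial D_1}\partial_\nu w=\cE,\qquad\int_{\partial D_2}\partial_\nu w=-\cE .
\end{equation}
Let $a_i=w|_{D_i}$, so that $a_1-a_2=1$, and let $T$ be the truncation to the interval $[a_2,a_1]$. The function $T(w)-T(0)$ is a competitor with no larger energy, so it equals $w$. Therefore $|w|\le1$, and Proposition \ref{prop_grad} gives
\begin{equation}\label{gradw}
\nabla w=\nabla\bar v+O(1)\quad\mbox{in }\Omega_{R_0},\qquad|\nabla w|\le C\quad\mbox{in }\Omega\setminus\Omega_{R_0}.
\end{equation}

By \eqref{vbar}, $|\nabla w|^2=\delta^{-2}+O(\delta^{-1})$ in $\Omega_{R_0}$. A vertical segment across the gap has length $\delta$, so integration gives $\cE\le I+C$. On each such segment we also have
$$1=\Big(\int\partial_nw\,dx_n\Big)^2\le\delta\int|\partial_nw|^2\,dx_n,$$
whence $\cE\ge I$. Finally, $I\ge1/C$ because $\delta\le C$.

\medskip
\noindent\textbf{STEP 2.} The integral $I$.

For any fixed bounded neighborhood $U$ of $0'$,
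\begin{equation}\label{model}
\int_U\frac{dy'}{\eps+|y'|^m}=|\mathbb{S}^{n-2}|\int_0^1\frac{t^{n-2}\,dt}{\eps+t^m}+O(1)=\frac{\cL}{\rho_{n,m}(\eps)}+O(1).
\end{equation}
Indeed, for $m=n-1$ the last integral equals $m^{-1}\log(1+1/\eps)$. For $m>n-1$, extend it to $(0,\infty)$ at a cost $O(1)$ and rescale $t$ by $\eps^{1/m}$. In the setting of Theorem \ref{thm2}, the substitution $y'=\lambda^{1/m}x'$ now gives $I=\kappa/\rho_{n,m}(\eps)+O(1)$.

In the setting of Theorem \ref{thm1}, write $h:=h_1-h_2=q+p+O(|x'|^4)$, where $q=\frac12\sum_j\lambda_jx_j^2$ and $p$ is a homogeneous cubic polynomial. Both $h$ and $q$ are at least $|x'|^2/C$ in $B'_{R_0}$. Hence
$$\frac1{\eps+h}=\frac1{\eps+q}-\frac{h-q}{(\eps+q)^2}+\frac{(h-q)^2}{(\eps+q)^2(\eps+h)}
=\frac1{\eps+q}-\frac{p}{(\eps+q)^2}+O(1).$$
The term containing $p$ is odd, so its integral over $B'_{R_0}$ vanishes. Substitute $y_j=\sqrt{\lambda_j/2}\,x_j$ and apply \eqref{model} with $m=2$, where $\cL=\pi$ for both $n=2$ and $n=3$. We obtain
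$$I=\frac{\pi}{\rho_{n,2}(\eps)}\prod_{j=1}^{n-1}\sqrt{\frac2{\lambda_j}}+O(1)=\frac{\kappa_n}{\rho_{n,2}(\eps)}+O(1).$$
Together with Step 1, this proves the proposition.\qed

\section{Proof of Proposition \ref{prop_jump}}\label{sec_jump}

\noindent\textbf{STEP 1.} The reciprocity identity.

For fixed $\eps>0$, the functions $u$, $u_0$ and $w$ are Lipschitz in $D$. We compute
$$J=\int_D\nabla w\cdot\nabla(u-u_0)$$
in two ways.

First apply Green's formula in $\Omega$, where $w$ is harmonic. We have $u-u_0=0$ on $\partial D$ and $u_0=C_0$ on $\partial D_2$. So by \eqref{fluxw},
$$J=\int_{\partial D_1\cup\partial D_2}(u-u_0)\,\partial_\nu w=\cE\,(C_1-C_2)-\int_{\partial D_1}(u_0-C_0)\,\partial_\nu w .$$

Next, $\int_D\nabla w\cdot\nabla u=0$, since $w$ is an admissible variation of $u$. To the remaining term apply Green's formula in $\Omega^0$, where $u_0$ is harmonic. The cusp contributes nothing: remove the part of the gap over $B'_t$ and let $t\to0$, using that $w\nabla u_0$ is bounded. We have $w=0$ on $\partial D$, $w=a_2$ on $\partial D_2^0$, and $a_1-a_2=1$. So by \eqref{B0},
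$$J=-\int_{\partial D_1^0\cup\partial D_2^0}w\,\partial_\nu u_0=\cB_0[\varphi]-\int_{\partial D_1^0}(w-a_1)\,\partial_\nu u_0 .$$

Equating the two expressions gives the exact identity
\begin{equation}\label{identity}
\cE\,(C_1-C_2)-\cB_0[\varphi]=\int_{\partial D_1}(u_0-C_0)\,\partial_\nu w-\int_{\partial D_1^0}(w-a_1)\,\partial_\nu u_0 .
\end{equation}

\medskip
\noindent\textbf{STEP 2.} The right-hand side of \eqref{identity} is $O(\eps\cE)$.

Define $\omega(x)=1/\delta(x')$ on the graph $\{x_n=h_1(x'),\ |x'|<R_0\}$, and $\omega=1$ on the rest of $\partial D_1^0$. By Proposition \ref{prop_energy},
$$\int_{\partial D_1^0}\omega\le C(I+1)\le C\cE .$$

For $x\in\partial D_1^0$, consider the vertical segment from $x$ to $x+\eps e_n\in\partial D_1$. If $x$ is on the graph, the segment lies in $\overline{\Omega}_{R_0}$. Otherwise it misses $\Omega_{R_0}$, since $\eps$ is small. In both cases \eqref{vbar} and \eqref{gradw} give $|\nabla w|\le C\omega(x)$ along it, while $|\nabla u_0|\le C$ by \eqref{uu0}. Since $u_0(x)=C_0$ and $w(x+\eps e_n)=a_1$, we get
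$$|u_0(x+\eps e_n)-C_0|\le C\eps,\qquad|w(x)-a_1|\le C\eps\,\omega(x).$$
Thus the first integrand in \eqref{identity}, evaluated at $x+\eps e_n$, and the second, evaluated at $x$, are both bounded by $C\eps\,\omega(x)$. Each integral is therefore $O(\eps\cE)$. Dividing \eqref{identity} by $\cE$ completes the proof.\qed

\end{document}
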